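\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\FD}{\textsc{$\mathcal{F}$-Deletion}\xspace}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NC}{\mathrm{NC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Logarithmic-space Kernelization for Feedback Vertex Set\\ and Planar $\mathcal{F}$-Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\epsilon>0$, we give a deterministic algorithm that uses $O(\log n)$ bits of working memory and turns an instance $(G,k)$ of \FVS on $n$ vertices into an equivalent instance with $O(k^{2+\epsilon})$ vertices and edges.
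The space bound does not depend on $k$.
Earlier kernels needed $k^{O(1)}\log n$ bits, and no polynomial kernel was known to be computable in $\NC$, even with randomization.
The exponent of the size cannot be smaller than $2$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

The kernel is based on \emph{layered crowns}.
They justify an exact reduction rule, as the expansion lemma does, but they are found by a constant number of rounds of weighted degree counting and need no matching algorithm.

We then show that the phenomenon is general.
For every finite family $\cF$ of connected graphs that contains a planar graph, deleting $k$ vertices to destroy all minors from $\cF$ has a polynomial kernel computable in logarithmic space.
In particular, all these problems can be solved in space $O(k\log k+\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Kernels and Working Space}

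A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance whose size is bounded by a function of $k$.
Its first measure of quality is this size.
Its second is the amount of resources it needs, since it is the only part of a parameterized algorithm that has to handle the whole input.
Iwata~\cite{Iwata} pointed out that a polynomial kernel running in linear time removes the trade-off between the dependence on $k$ and the dependence on $n$ for all later algorithms, and he gave such a kernel for \FVS.

The same reasoning applies to memory and to parallel time.
Suppose that a polynomial kernel can be computed with $O(\log n)$ bits.
Then any algorithm that uses polynomial space can be run on its output, and the total space is $k^{O(1)}+O(\log n)$.
Moreover, every logspace computation runs in polynomial time and can be carried out in $\NC^2$.
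Logarithmic space is therefore a natural goal for the cost of preprocessing.

This goal has been reached for \textsc{Vertex Cover}~\cite{CCDF} and for several other problems with obstructions of bounded size~\cite{FK}.
Cycles have unbounded size, and the known kernels for \FVS are sequential: they apply one reduction at a time, and each application depends on the previous ones.
Bannach and Tantau~\cite{BT} made this precise by showing that the classical reduction rules for \FVS are P-complete.

\subsection{Our Contribution}

In \FVS we are given an undirected graph and an integer $k$, and we ask whether deleting at most $k$ vertices can make the graph a forest.
Our first result is the following.

\begin{theorem}\label{thm:fvs}
For every $\epsilon>0$, \FVS has a deterministic kernel with $O(k^{2+\epsilon})$ vertices and edges that is computable in space $O(\log n)$.
\end{theorem}

Polynomial kernels for this problem begin with Burrage et al.~\cite{Burrage}.
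The size was reduced to $O(k^3)$ by Bodlaender and van Dijk~\cite{BvD} and to $O(k^2)$ by Thomass\'e~\cite{Thomasse}.
Iwata~\cite{Iwata} obtained $2k^2+k$ vertices and $4k^2$ edges in time $O(k^4m)$.
A recent preprint~\cite{Subquadratic} brings the number of vertices below quadratic.
The total size, however, cannot be $O(k^{2-\epsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{DvM}.

Much less was known about space.
Elberfeld, Stockhusen and Tantau~\cite{EST} and Biswas, Raman and Saurabh~\cite{BRS} solve the problem with $O(k\log n)$ bits.
Kammer and Sajenko~\cite{KS} compute a polynomial kernel with $O(k^4\log n)$ bits.
They note that it was open whether the problem belongs to para-L, that is, whether $f(k)+O(\log n)$ bits suffice for some function $f$.
In the parallel setting, the kernel of Bannach and Tantau~\cite{BT} has exponential size, and they list no polynomial kernel even for randomized $\NC$.
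Theorem~\ref{thm:fvs} settles both questions, with a size exponent arbitrarily close to the lower bound.
The space bound is natural as well, because the case $k=0$ is already complete for logarithmic space~\cite{CM}.
With slightly more space, the factor $k^\epsilon$ becomes polylogarithmic.

\begin{theorem}\label{thm:nc}
\FVS has a deterministic kernel with $O(k^2\log^5 k)$ vertices and edges that is computable in $\NC$, and also in space $O(\log n+\log^3k)$.
\end{theorem}

Our second main result covers a whole family of problems.
For a finite family $\cF$ of graphs, \FD asks whether deleting at most $k$ vertices can destroy all minors from $\cF$.
The families of connected graphs that contain a planar graph give, among others, \textsc{Vertex Cover}, \FVS, deletion to outerplanar graphs, and deletion to treewidth, pathwidth or treedepth at most $\eta$.
Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS} proved that all these problems have polynomial kernels.
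We show that logarithmic space suffices.

\begin{theorem}\label{thm:planar}
Let $\cF$ be a finite family of connected graphs that contains a planar graph.
Then \FD has a deterministic kernel of size $k^{O(1)}$ that is computable in space $O(\log n)$.
\end{theorem}

The degree of the polynomial depends on $\cF$, which is unavoidable unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{GJLS}.
Trying all sets of at most $k$ vertices of the kernel gives the following.

\begin{corollary}
For every family $\cF$ as in Theorem~\ref{thm:planar}, \FD can be solved in space $O(k\log k+\log n)$. In particular, it belongs to para-L.
\end{corollary}

Both kernels follow one plan.
We do not try to find a solution of size $k^{O(1)}$ directly.
We find a rough solution of size $k^{O(1)}n^{\delta}$, for a small $\delta$, and use it to shrink the instance to size $k^{O(1)}n^{O(\delta)}$.
Then we repeat.
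The space of a repetition is logarithmic in the size of the \emph{current} instance, so the total is a geometric series.
The work lies in making one repetition free of long sequential dependencies.

Our results have limits.
We do not reach size $O(k^2)$ in logarithmic space, and we do not improve the number of vertices achievable in polynomial time.
The running times are polynomial but far from linear.
Theorem~\ref{thm:planar} does not cover disconnected forbidden minors, and its constants are not explicit.

\subsection{Relation to the Expansion Lemma}

The quadratic kernels~\cite{Thomasse,Iwata} reduce the degree of a vertex $x$ as follows.
They find a set $D$ such that some optimal solution contains $x$ or all of $D$.
They record this fact by double edges from $x$ to $D$, and then delete the edges from $x$ to the trees that $D$ cuts off.
Thomass\'e finds $D$ by the expansion lemma, and Iwata by a half-integral relaxation.
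Both use augmenting paths.

We keep this reduction and change the certificate for $D$.
The expansion lemma gives a set that expands into trees having \emph{no other} neighbors.
This is a fixed-point condition: discarding a vertex discards trees, which may force us to discard more vertices, and so on.
We show that the fixed point is not needed.
If the expansion ratio is $k^{\delta}$, we may stop after about $1/\delta$ steps, because the part of the current set that an optimal solution leaves undeleted shrinks by the factor $k^\delta$ in every step.
The ratio also leaves enough slack to perform a step by a simple load-balancing procedure, in the spirit of proportional allocation~\cite{AZM}.

For Theorem~\ref{thm:planar} we use near-protrusions, irrelevant edges and well-quasi-ordering, all of which come from~\cite{FLMS}.
What is new there is an approximation algorithm in logarithmic space, and a marking rule that removes all the irrelevant edges at once.

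\subsection{Organization}

Section~\ref{sec:pre} collects definitions and basic logspace tools.
Section~\ref{sec:crown} introduces layered crowns and the reduction they justify.
Section~\ref{sec:compute} computes a layered crown and a rough solution in small space.
Section~\ref{sec:kernel} combines these and proves Theorems~\ref{thm:fvs} and~\ref{thm:nc}.
Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

A graph has $n$ vertices and $m$ edges, and its \emph{size} is $N=n+m$.
Up to Section~\ref{sec:kernel}, graphs may have loops and parallel edges, and a loop adds two to the degree.
We assume that $m$ is polynomial in $n$, which holds once multiplicities are capped at two.
For a vertex set $C$, we write $N(C)$ for the set of its neighbors outside $C$.
We write $\fvs(G)$ for the minimum size of a feedback vertex set.
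The \emph{cycle rank} $\nu(G)$ is the number of edges outside a spanning forest.
Deleting a vertex of degree $d\ge1$ lowers $\nu$ by at most $d-1$.

Our algorithms have a read-only input and a write-only output, and only the working memory is counted.
We assume $1\le k\le n$, since the other cases can be decided directly.
To answer NO means to output a fixed no-instance with parameter $0$.
Otherwise, our kernels leave $k$ unchanged.

We often describe an algorithm as a sequence of \emph{logspace steps}, each of which reads the output of the previous one.
Intermediate outputs are not stored, but recomputed on demand.
Hence a sequence of $s$ steps, all with outputs of size $N^{O(1)}$, runs in space $O(s\log N)$.

Undirected connectivity is in logarithmic space~\cite{Reingold}.
So are the following tasks: listing components, computing a spanning forest and the cycle rank, rooting a forest, and computing paths, subtrees, lowest common ancestors and Euler tours in it (see also~\cite{CM}).
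Whenever we must choose an object, we take the first one in a fixed order.

\subsection{Basic Reductions}

The \emph{core} of a graph is what remains after repeatedly deleting vertices of degree at most one.
An edge belongs to the core unless it is a bridge with a tree on one of its sides.
Thus the core can be computed in logarithmic space.

The \emph{reduced graph} is obtained from the core by replacing each maximal path whose inner vertices have degree two with one edge, which may be a loop.
A component that is a cycle becomes one vertex with a loop.
These standard reductions take logarithmic space and preserve both $\fvs$ and $\nu$.
Each component of the result is a single loop or has minimum degree at least three, which gives the following bound.

\begin{lemma}\label{lem:reduced}
The reduced graph of $G$ has at most $2\nu(G)$ vertices and $3\nu(G)$ edges.
\end{lemma}

\subsection{Splitting a Forest}

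We need a logspace form of the usual packing and covering argument on trees.

\begin{lemma}\label{lem:split}
Let $T$ be a forest, and let $\cD$ be a family of nonempty node sets that is closed under taking supersets and whose membership can be tested in logarithmic space.
Given $p\ge1$, we can compute in logarithmic space either $p$ pairwise disjoint connected members of $\cD$, or a set $M$ of fewer than $3p$ nodes such that no component of $T-M$ belongs to $\cD$.
\end{lemma}
\begin{proof}
Root $T$, and let $T'$ consist of the nodes whose subtree belongs to $\cD$.
This set is closed under taking ancestors.
If $T'$ has at least $p$ leaves, output the subtrees of $p$ of them.
Otherwise, let $M_0$ consist of the nodes of $T'$ that do not have exactly one child in $T'$.
Then $|M_0|<2p$, and $T'-M_0$ is a disjoint union of downward paths.

For $t\in T'-M_0$, let $A_t$ be the subtree of $t$ minus the subtree of its child in $T'$.
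These sets are pairwise disjoint.
Scan each path $t_1,t_2,\ldots$ from the top, keeping a start index $i$ that is initially $1$.
On reaching $t_j$, test whether $A_{t_i}\cup\dots\cup A_{t_j}\in\cD$.
If so, select $t_j$ and set $i=j+1$.
The scan needs a constant number of pointers.

The successful tests give pairwise disjoint connected members of $\cD$.
If there are $p$ of them, we are done.
Otherwise, let $M$ consist of $M_0$ and the selected nodes.
A component of $T-M$ is either the subtree of a node outside $T'$, or the union of the sets $A_t$ along a maximal run of unselected nodes.
The former is not in $\cD$ by definition, and the latter failed its test.
\end{proof}

\section{Reduction by Layered Crowns}\label{sec:crown}

Throughout this section, $\lambda\ge2$ and $r\ge1$ are integers.

\begin{definition}\label{def:crown}
Let $x$ be a vertex of $G$ and let $L\subseteq V(G)\setminus\{x\}$.
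A \emph{piece} for $(x,L)$ is a component of $G-(L\cup\{x\})$ that is a tree and is joined to $x$ by exactly one edge.
Let $\cR$ be a set of pieces.
A \emph{layered crown} for $(x,L,\cR)$ is a chain $L=L_0\supseteq L_1\supseteq\dots\supseteq L_r$ with the following property.
Put
\[
\cR_i=\{P\in\cR\mid N(P)\subseteq L_i\cup\{x\}\}.
\]
Then, for $0\le i<r$, every $S\subseteq L_{i+1}$ is adjacent to at least $(\lambda+1)|S|$ pieces of $\cR_i$.
\end{definition}

Note that $L_r$ need not expand into $\cR_r$.
Nevertheless, it is forced in the following strong sense.

\begin{lemma}\label{lem:persist}
Suppose that $\fvs(G)\le k<\lambda^r$.
Then every minimum feedback vertex set that does not contain $x$ contains $L_r$.
\end{lemma}
\begin{proof}
Let $X$ be such a set, and put $S_i=L_i\setminus X$.
Fix $i<r$.
At least $(\lambda+1)|S_{i+1}|$ pieces of $\cR_i$ are adjacent to $S_{i+1}$.
Each $v\in S_{i+1}$ is adjacent to at most one piece that avoids $X$, because two such pieces would form a cycle with $v$ and $x$.
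Therefore
\begin{equation}\label{eq:hit}
\Bigl|X\cap\bigcup\cR_i\Bigr|\ge\lambda|S_{i+1}|.
\end{equation}

Now consider $X'=(X\setminus\bigcup\cR_i)\cup S_i$, which contains $L_i$.
In $G-X'$, each piece of $\cR_i$ is a tree with only one edge leaving it, so no cycle meets it.
A cycle of $G-X'$ would thus avoid $X$ as well.
Hence $X'$ is a feedback vertex set, and the minimality of $X$ gives $|X\cap\bigcup\cR_i|\le|S_i|$.

Together with~\eqref{eq:hit}, this yields $\lambda|S_{i+1}|\le|S_i|$.
For $i=0$, inequality~\eqref{eq:hit} also gives $\lambda|S_1|\le k$.
Thus $|S_r|\le k/\lambda^r<1$.
\end{proof}

Since the lemma speaks about \emph{every} minimum solution, the crowns of different vertices cannot conflict, and we may use all of them at once.

Let $Z$ be a vertex set.
Suppose that some vertices of $Z$ are declared \emph{forced}, and that each of these belongs to every feedback vertex set of size at most $k$.
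Suppose that each other $x\in Z$ comes with a layered crown, whose last layer we denote by $(L_r^x,\cR_r^x)$.
The \emph{layered crown reduction} builds a graph $G'$ in two stages.
\begin{enumerate}
\item Delete all edges incident to forced vertices. For each other $x\in Z$, delete the edges between $x$ and the pieces of $\cR^x_r$.
\item Add a loop at each forced vertex. For each other $x\in Z$, add a double edge between $x$ and each vertex of $L_r^x$.
\end{enumerate}

\begin{lemma}\label{lem:safe}
If $k<\lambda^r$, then $\fvs(G)\le k$ if and only if $\fvs(G')\le k$.
\end{lemma}
\begin{proof}
Suppose that $\fvs(G)\le k$, and let $X$ be a minimum feedback vertex set.
It contains the forced vertices, and by Lemma~\ref{lem:persist} it contains an end of every added double edge.
So it is a feedback vertex set of $G'$.

Conversely, let $X$ be a feedback vertex set of $G'$, and suppose that $G-X$ has a cycle.
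The cycle uses a deleted edge $e$.
The loops put all forced vertices into $X$, so $e$ joins some $x\notin X$ to a piece $P\in\cR_r^x$.
The double edges put $L_r^x$ into $X$.
Hence $e$ is the only edge of $G-X$ that leaves $P$, and it lies on no cycle.
This is a contradiction.
\end{proof}

\section{Computing a Layered Crown and a Rough Solution}\label{sec:compute}

The reduction is useful when $\cR_r$ contains all but a few pieces.
The next lemma constructs one layer.

\begin{lemma}\label{lem:balance}
Given a bipartite graph with sides $L$ and $R$, where $|L|<\lambda^r$, we can compute in $O(r)$ logspace steps a set $L'\subseteq L$ such that
\begin{enumerate}
\item every $S\subseteq L'$ has at least $(\lambda+1)|S|$ neighbors in $R$, and
\item at most $3r^2\lambda^2|L|$ elements of $R$ have a neighbor in $L\setminus L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $U_0=L$ and perform rounds $j=0,\ldots,r-1$.
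Let $d_j(P)$ be the number of neighbors of $P\in R$ in $U_j$.
In round $j$, each $P$ with $d_j(P)\ge1$ sends the amount $2^{-\lceil\log_2d_j(P)\rceil}$ to each of these neighbors.
This amount lies between $1/(2d_j(P))$ and $1/d_j(P)$.
Let $U_{j+1}$ consist of the vertices of $U_j$ that receive less than $r(\lambda+1)$ in this round.
All sums have logarithmically many bits, so a round is one logspace step.
We output $L'=L\setminus U_r$.

Every vertex of $L'$ receives at least $r(\lambda+1)$, while every $P$ sends at most $r$ over all rounds.
This proves the first property.

For the second, count what $U_{j+1}$ receives in round $j$:
\[
\sum_{P:\,d_j(P)\ge1}\frac{d_{j+1}(P)}{2d_j(P)}\le r(\lambda+1)|L|.
\]
Thus at most $2\lambda r(\lambda+1)|L|\le3r\lambda^2|L|$ elements $P$ satisfy $d_{j+1}(P)>d_j(P)/\lambda$.
Every $P$ with $d_r(P)\ge1$ satisfies this inequality for some $j$, because $d_0(P)<\lambda^r$.
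Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:crown}
Given $(x,L,\cR)$ with $|L|<\lambda^r$, we can compute in $O(r^2)$ logspace steps a layered crown with $|\cR\setminus\cR_r|\le3r^3\lambda^2|L|$.
\end{lemma}
\begin{proof}
For $i=0,\ldots,r-1$, obtain $L_{i+1}$ by applying Lemma~\ref{lem:balance} to the adjacency graph between $L_i$ and $\cR_i$.
The pieces of $\cR_i\setminus\cR_{i+1}$ are exactly the pieces of $\cR_i$ with a neighbor in $L_i\setminus L_{i+1}$.
\end{proof}

We also need a feedback vertex set to start from.
We use the familiar fact that a small solution must contain vertices of large degree (see, e.g.,~\cite{RSS}).

\begin{lemma}\label{lem:rough}
If $m<\lambda^r$, then in $O(r)$ logspace steps we can either conclude that $\fvs(G)>k$, or compute a feedback vertex set $Z$ with $|Z|\le4k\lambda r$.
\end{lemma}
\begin{proof}
We start with $Z=\emptyset$ and proceed in rounds.
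Let $G_0$ be the core of $G-Z$, let $d(v)$ be the degree of $v$ in $G_0$, and put $\nu=\nu(G_0)$.
If $\nu\le k\lambda$, add to $Z$ one end of each edge outside a spanning forest of $G_0$, and stop.

Otherwise, put $\theta=\nu/(k\lambda)>1$ and add $H=\{v\mid d(v)>\theta+1\}$ to $Z$.
Each $v\in H$ has $d(v)-2>\theta-1$ and $d(v)-2\ge1$, and hence $d(v)-2>\theta/2$.
The numbers $d(v)-2$ are nonnegative and sum to at most $2\nu$.
Therefore $|H|\le4k\lambda$.

Deleting a vertex from a subgraph of $G_0-H$ lowers the cycle rank by at most $\theta$.
So $\fvs(G)\le k$ implies $\nu(G_0-H)\le k\theta=\nu/\lambda$.
If this inequality fails, we answer NO.
After $r-1$ rounds the cycle rank is below $\lambda$, so there are at most $r$ rounds.
\end{proof}

\section{Logarithmic-space Near-quadratic Kernel}\label{sec:kernel}

Algorithm~\ref{alg:shrink} describes one pass of the kernel.
All vertices of $Z$ are processed in the same graph $G$.

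\begin{algorithm}[t]
\caption{One pass of the kernel for \FVS}
\label{alg:shrink}
\begin{algorithmic}[1]
\Procedure{Shrink}{$G,k,\lambda,r$}
\State Cap all edge multiplicities at two
\State Compute $Z$ by Lemma~\ref{lem:rough}, or \Return NO; let $T=G-Z$
\ForAll{$x\in Z$}
  \State Apply Lemma~\ref{lem:split} to $T$, with $p=k+1$ and $\cD=\{C\mid C\text{ has at least two edges to }x\}$
  \If{$x$ has a loop, or $k+1$ disjoint sets are returned}
    \State Declare $x$ forced
  \Else
    \State $M_x\gets$ the returned node set;\quad $L^x\gets(Z\setminus\{x\})\cup M_x$
    \State $\cR^x\gets$ the components of $T-M_x$ that are adjacent to $x$
    \State Compute a layered crown for $(x,L^x,\cR^x)$ by Lemma~\ref{lem:crown}
  \EndIf
\EndFor
\State Apply the layered crown reduction, obtaining $G'$
\State \Return the reduced graph of $G'$, with parameter $k$
\EndProcedure
\end{algorithmic}
\end{algorithm}

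\begin{lemma}\label{lem:pass}
If $N<\lambda^r$, then Algorithm~\ref{alg:shrink} consists of $O(r^2)$ logspace steps and returns an equivalent instance of size $O(k^2\lambda^4r^5)$.
\end{lemma}
\begin{proof}
The assumption implies that $k$, $m$ and all $|L^x|$ are smaller than $\lambda^r$.
Each step can loop over all $x\in Z$, so the number of steps is $O(r^2)$.

If Lemma~\ref{lem:split} returns $k+1$ sets for $x$, then there are $k+1$ cycles that pairwise meet only in $x$.
Hence every vertex declared forced belongs to every solution of size at most $k$.
For any other $x$, each component of $T-M_x$ has at most one edge to $x$, so the members of $\cR^x$ are pieces for $(x,L^x)$.
The equivalence follows from Lemma~\ref{lem:safe}.

Put $\ell=|Z|+3k+2=O(k\lambda r)$, so that $|L^x|\le\ell$.
A forced vertex contributes one loop to $G'$.
Any other $x\in Z$ keeps at most $2\ell$ edges to $L^x$ and at most $3r^3\lambda^2\ell$ edges to pieces, and it adds at most $2\ell$ edges.
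This accounts for all edges of $G'$ incident to $Z$, so there are $O(|Z|\,r^3\lambda^2\ell)=O(k^2\lambda^4r^5)$ of them.
The other edges form the forest $T$.
Thus $\nu(G')=O(k^2\lambda^4r^5)$, and Lemma~\ref{lem:reduced} applies.
\end{proof}

For constant $r$, one pass leaves a factor $N^{4/r}$ in the size.
Repetition removes this factor at no asymptotic cost in space.

\begin{lemma}\label{lem:iterate}
Let $a\ge1$, $c\ge2$ and $0<\delta<1/2$ be rational constants.
Suppose that a logspace algorithm, given an instance $(G,k)$ of size $N$, either decides it or returns an equivalent instance $(G',k)$ of size at most $ck^aN^\delta$.
Then the problem has a logspace kernel of size $O(k^{a/(1-2\delta)})$.
\end{lemma}
\begin{proof}
Put $K=(ck^a)^{1/(1-2\delta)}$, and apply the algorithm as long as the size exceeds $K$.
Let $N_0,N_1,\ldots$ be the successive sizes.
If $N_i>K$, then $N_{i+1}\le N_i^{1-2\delta}N_i^\delta=N_i^{1-\delta}$.
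Thus $\log N_i\le(1-\delta)^i\log N_0$.

We renumber the vertices of each instance consecutively.
Since $k\le K<N_i$, the application to the $i$th instance then needs $O(\log N_i)$ bits, including its input and output positions.
Whenever it reads an input symbol, we suspend it and rerun the preceding application until that symbol is produced.
At any moment, at most one run of each application is in progress.
The total space is therefore $\sum_iO(\log N_i)=O(\log N_0)$.
To find the number of applications, we try $0,1,2,\ldots$ in turn and count the size of the output, reusing the space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Fix $r>8$ with $2/(1-8/r)\le2+\epsilon$, and run Algorithm~\ref{alg:shrink} with $\lambda=\lfloor N^{1/r}\rfloor+1$.
By Lemma~\ref{lem:pass}, it uses logarithmic space and returns an instance of size $O(k^2N^{4/r})$.
Apply Lemma~\ref{lem:iterate} with $a=2$ and $\delta=4/r$.
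\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
First apply Theorem~\ref{thm:fvs}, so that $N=O(k^3)$.
Then run Algorithm~\ref{alg:shrink} once, with $\lambda=2$ and $r=\lfloor\log_2N\rfloor+1$.
The output has size $O(k^2\log^5k)$.
This run consists of $O(\log^2k)$ logspace steps on data of size $k^{O(1)}$, so it takes space $O(\log^3k)$.
Each logspace step is in $\NC^2$, so the whole algorithm has polynomial size and depth $O(\log^2n+\log^4k)$.
\end{proof}

\section{Extension to Planar \texorpdfstring{$\cF$}{F}-Deletion}\label{sec:planar}

In this section all graphs are simple, and $\cF$ is as in Theorem~\ref{thm:planar}.
Constants may depend on $\cF$.
A graph is \emph{$\cF$-free} if it has no minor in $\cF$.
Since the members of $\cF$ are connected, a graph is $\cF$-free if and only if all its components are.
A \emph{solution} is a set $X$ such that $G-X$ is $\cF$-free, and $\opt(G)$ is the minimum size of a solution.
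By the grid theorem~\cite{RS}, there is a constant $\eta\ge1$ that bounds the treewidth of all $\cF$-free graphs.
Recall that an $n$-vertex graph of treewidth at most $w$ has at most $wn$ edges.

We use the theorem of Elberfeld, Jakoby and Tantau~\cite{EJT}.
For every fixed $w$ and every fixed monadic second-order (MSO) sentence, it gives a logspace algorithm that tests whether the treewidth is at most $w$, and if so computes a tree decomposition of width $w$ and evaluates the sentence.
In particular, $\cF$-freeness can be tested in logarithmic space.
We also use a standard closure operation~\cite{FLMS}.

\begin{lemma}\label{lem:closure}
Fix $w$. Given a graph $J$ of treewidth at most $w$ and $U\subseteq V(J)$, we can compute in logarithmic space a set $\widehat U\supseteq U$, the \emph{closure} of $U$, such that $|\widehat U|\le2(w+1)|U|$ and every component of $J-\widehat U$ has at most $2w+2$ neighbors.
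\end{lemma}
\begin{proof}
In a rooted tree decomposition, mark a node for each vertex of $U$ whose bag contains that vertex.
Also mark the lowest common ancestors of all pairs of these nodes.
At most $2|U|$ nodes are marked, and each component of the unmarked nodes is adjacent to at most two marked nodes.
Take the union of the marked bags.
\end{proof}

\subsection{A Rough Solution}

A \emph{$b$-layout} of $G$ is a pair $(H,Y)$ of disjoint vertex sets such that each component of $G-(H\cup Y)$ is $\cF$-free and has at most $b$ neighbors in $Y$.
The pair $(\emptyset,V(G))$ is a $1$-layout.
We show how to shrink $Y$ by a large factor while adding little to $H$.

\begin{lemma}\label{lem:layout}
For every $b\ge1$ there are constants $b',c$ and a logspace algorithm with the following property.
Given $(G,k)$, a $b$-layout $(H,Y)$ and an integer $\mu\ge1$ with $\mu^3\le|Y|$, it either concludes that $\opt(G)>k$, or returns a $b'$-layout $(H',Y')$ with
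\[
|H'|\le|H|+ck\mu^3\qquad\text{and}\qquad|Y'|\le ck^2|Y|/\mu.
\]
\end{lemma}
\begin{proof}
Put $y=|Y|$, $\Delta=y/\mu^3$, $w=b(\eta+1)-1$ and $\beta=2w+2$.
Call the components of $G-(H\cup Y)$ \emph{old}.
Let $\Gamma$ be the graph on $Y$ in which two vertices are adjacent if they are adjacent in $G$ or are both neighbors of one old component.
For every $B\subseteq Y$, we have:
\begin{equation}\label{eq:torso}
\text{two vertices of $Y\setminus B$ are connected in $\Gamma-B$ if and only if they are in $G-(H\cup B)$.}
\end{equation}

\emph{Construction.}
Let $H_1$ be the set of vertices of degree more than $\Delta$ in $\Gamma$.
Put $H'=H\cup H_1$, $G_0=G-H'$ and $\Gamma_0=\Gamma-H_1$.
Let $L$ be the set of vertices of $\Gamma_0$ that have degree more than $\mu$ in $\Gamma$.

We cover $\Gamma_0-L$ by connected \emph{clusters}.
A component with at most $\mu$ vertices is a \emph{small} cluster.
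In each larger component, cut an Euler tour of a spanning tree into segments of $\mu$ steps, the last one possibly shorter.
The vertex sets of these segments are the \emph{large} clusters.
There are at most $3y/\mu$ large clusters.
Every cluster has at most $\mu+1$ vertices, and every vertex lies in at most $2\mu$ clusters.

Call a cluster $K$ \emph{good} if there is a set $B_K\subseteq V(\Gamma_0)\setminus K$ with $|B_K|\le\beta$ such that the component $P_K$ of $G_0-B_K$ containing $K$ is $\cF$-free.
Such a component exists by~\eqref{eq:torso}, and we can try all candidates for $B_K$ in logarithmic space.
Let $Y_1$ be the union of $L$, the clusters that are not good, and the sets $B_K$ of the good large clusters.

Let $C$ be a component of $G_0-Y_1$, and take neighborhoods in $G_0$.
We claim that $C$ is $\cF$-free and that $G_0[C\cup N(C)]$ has treewidth at most $\eta+\beta$.
If $C$ avoids $Y$, then it is an old component, and the claim is clear.
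Otherwise, $C$ meets a cluster $K$, which must be good.
If $K$ is large, then $B_K\subseteq Y_1$.
If $K$ is small, then $C\cap Y\subseteq K$ by~\eqref{eq:torso}.
In both cases $C$ avoids $B_K$.
Hence $C\subseteq P_K$ and $N(C)\subseteq P_K\cup B_K$, which proves the claim.

Let $\cC$ be the set of components $C$ of $G_0-Y_1$ with $|N(C)|>b+2\eta$.
Obtain $Y'$ from $Y_1$ by adding, for each $C\in\cC$, the closure of $N(C)$ in $G_0[C\cup N(C)]$.
Then $(H',Y')$ is a $b'$-layout for $b'=2(\eta+\beta+1)$.
It remains to prove the size bounds under the assumption that there is a solution $X$ with $|X|\le k$.
The algorithm answers NO if they fail.

\emph{Size of $H_1$ and $L$.}
Let $\widetilde X$ consist of $X\cap Y$ and the neighbors in $Y$ of the old components that meet $X$.
Then $|\widetilde X|\le bk$.
Delete from $G$ the sets $H$ and $\widetilde X$ and the old components that meet $X$, and contract each remaining old component to a vertex.
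The result is a minor of $G-X$, so it has a tree decomposition of width at most $\eta$.
Replacing each contracted vertex in the bags by its at most $b$ neighbors gives a tree decomposition of $\Gamma-\widetilde X$ of width at most $w$.
Hence $\Gamma$ has $O(ky)$ edges.
It follows that $|H_1|=O(k\mu^3)$ and $|L|=O(ky/\mu)$.

\emph{Size of $Y_1$.}
Put $X_0=\widetilde X\setminus H_1$.
This set has at most $bk\Delta$ neighbors in $\Gamma_0$.
Let $U$ be the union of $X_0$ and the closure of these neighbors in $\Gamma_0-X_0$.
Then $|U|=O(k\Delta)$, and every component of $\Gamma_0-U$ has at most $\beta$ neighbors in $\Gamma_0$.

A cluster $K$ that avoids $U$ lies in such a component $P$.
Let $B$ be the neighborhood of $P$ in $\Gamma_0$.
The component of $G_0-B$ containing $K$ consists of $P$ and the old components adjacent to $P$.
Since $P$ avoids $\widetilde X$, this component avoids $X$, so $K$ is good.
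Thus the clusters that are not good contain at most $2\mu|U|(\mu+1)=O(ky/\mu)$ vertices, and $|Y_1|=O(ky/\mu)$.

\emph{Size of $Y'$.}
By Lemma~\ref{lem:closure}, it suffices to bound $\sum_{C\in\cC}|N(C)|$.
At most $k$ members of $\cC$ meet $X$, and they contribute at most $k|Y_1|$.
Let $\cC'$ consist of the others, and let $\sigma$ be their contribution.

Each member of $\cC'$ has more than $b$ neighbors, so it contains a vertex of $Y$.
If it is adjacent to $x\in X\cap Y_1$, then it contains a neighbor of $x$ in $\Gamma$.
So each such $x$ is adjacent to at most $\Delta$ members of $\cC'$.
The adjacency graph between $\cC'$ and $Y_1\setminus X$ is a minor of $G-X$.
Therefore
\[
\sigma\le k\Delta+\eta|\cC'|+\eta|Y_1|\le k\Delta+\sigma/2+\eta|Y_1|.
\]
Altogether, $|Y'|=O(k|Y_1|+k\Delta)=O(k^2y/\mu)$.
\end{proof}

\begin{lemma}\label{lem:roughF}
For every fixed $r\ge1$, we can in logarithmic space either conclude that $\opt(G)>k$, or compute a solution $Z$ with $|Z|=O(k^7n^{3/r})$.
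\end{lemma}
\begin{proof}
Start with the layout $(\emptyset,V(G))$.
Let $c\ge2$ bound the constants of the first $r$ successive applications of Lemma~\ref{lem:layout}, and put $\mu=\lceil ck^2n^{1/r}\rceil$.
Apply that lemma as long as $|Y|\ge\mu^3$.
Each application divides $|Y|$ by at least $n^{1/r}$, so there are at most $r$ of them.
At the end, $Z=H\cup Y$ is a solution of size $O(k\mu^3)$.
\end{proof}

\subsection{Boundaried Graphs}

Put $\rho=3\eta+3$.
A \emph{boundaried graph} is a graph $J$ together with an ordered independent set $Q$ of at most $\rho$ vertices, such that the \emph{interior} $J-Q$ is $\cF$-free.
Its \emph{boundary edges} are the edges incident to $Q$.
For a graph $K$ with $V(K)\cap V(J)=Q$, we write $J\oplus K$ for the union of the two graphs.

For two boundaried graphs with the same boundary, we write $J\equiv J'$ if the following statement has the same truth value for $J$ and for $J'$, for all $K$, all $S_0\subseteq V(K)$ and all $0\le j\le\rho$:
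\begin{center}
there is a set $S$ of at most $j$ interior vertices such that $(J\oplus K)-(S_0\cup S)$ is $\cF$-free.
\end{center}
This statement is an MSO sentence.
By the composition theorem for MSO (see~\cite{Makowsky}), there is a constant $q$ such that the class of $J$ depends only on the MSO sentences of quantifier rank $q$ that $J$ satisfies.
So there are finitely many classes, and each is MSO-definable.
Boundaried graphs have treewidth at most $\eta+\rho$, so the class of $J$ can be computed in logarithmic space.
We fix one representative of each class.

\begin{lemma}\label{lem:replace}
If $J\equiv J'$, then $\opt(J\oplus K)=\opt(J'\oplus K)$.
\end{lemma}
\begin{proof}
An optimal solution for $J\oplus K$ has at most $\rho$ interior vertices, since otherwise we could exchange them for $Q$.
The definition of $\equiv$ then gives a solution for $J'\oplus K$ that is no larger.
The other inequality is symmetric.
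\end{proof}

\begin{lemma}\label{lem:few}
There is a constant $\alpha$ such that every boundaried graph $J$ has a set $A$ of at most $\alpha$ boundary edges with the following property: deleting any set of boundary edges outside $A$ preserves the class of $J$.
Such a set can be found in logarithmic space.
\end{lemma}
\begin{proof}
Write $J'\preceq J$ if $J'$ arises from $J$ by deleting edges, deleting interior vertices, and contracting edges between interior vertices.
If the displayed statement holds for $J$, then it holds for $J'$: delete the images of the vertices of $S$.
Consequently, if $J_1\preceq J_2\preceq J$ and $J_1\equiv J$, then $J_2\equiv J$.

Color each interior vertex with its set of neighbors in $Q$.
Then $\preceq$ becomes the colorful minor relation, in which a contraction unites color sets and colors may be removed.
For a fixed number of colors, this relation is a well-quasi-order~\cite[Theorem~1.1]{PTW}.
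Hence each class has finitely many $\preceq$-minimal members, up to isomorphism.
Let $\alpha$ bound the number of boundary edges in all of them.

Given $J$, choose a minimal member $J_1\preceq J$ of its class.
For each boundary edge of $J_1$, put into $A$ one edge of $J$ from which it arises.
Any graph $J_2$ obtained by deleting boundary edges outside $A$ satisfies $J_1\preceq J_2\preceq J$, so $J_2\equiv J$.
To find a suitable set, try all sets of at most $\alpha$ boundary edges, and test whether deleting all the other boundary edges preserves the class.
By the first paragraph, this test suffices.
\end{proof}

\subsection{Compression around a Solution}

\begin{lemma}\label{lem:compress}
Given $(G,k)$ and a solution $Z$, we can compute in logarithmic space a graph $G'$ of size $(|Z|+k)^{O(1)}$ such that $\opt(G)\le k$ if and only if $\opt(G')\le k$.
\end{lemma}
\begin{proof}
Below, ``polynomial'' means $(|Z|+k)^{O(1)}$.
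Let $h$ bound the number of vertices of the graphs in $\cF$, and put $p=k+\eta+2$.

\emph{Parts.}
Take a rooted tree decomposition of $G-Z$ of width at most $\eta$, and assign each vertex to the highest node whose bag contains it.
For each pair of distinct vertices $x,y\in Z$, apply Lemma~\ref{lem:split} to the decomposition tree.
Here a node set belongs to $\cD$ if the vertices assigned to it induce a subgraph that contains a path from a neighbor of $x$ to a neighbor of $y$.

In the first outcome, we obtain $p$ internally disjoint $x$--$y$ paths, which we call \emph{protected}.
In the second, the bags of $M$ separate the neighbors of $x$ from those of $y$ in $G-Z$.
Indeed, all vertices of a path that avoids these bags are assigned to one component of the tree minus $M$.

Let $Y$ be the closure in $G-Z$ of the union of all these separators, and put $Z^+=Z\cup Y$.
This set has polynomial size.
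Call the components of $G-Z^+$ \emph{parts}.
Each part is $\cF$-free and has at most $2\eta+2$ neighbors in $Y$.
Any two of its neighbors in $Z$ are joined by $p$ protected paths.

\emph{Marking.}
For a part $C$ and a set $Q\subseteq N_G(C)$ with $|Q|\le\rho$, let $G[C,Q]$ be the boundaried graph with interior $G[C]$, boundary $Q$, and all edges of $G$ between $C$ and $Q$.
Put $s=k+h|Z^+|+1$.
We \emph{select} the following parts:
\begin{itemize}
\item every part that meets a protected path;
\item for every $Q\subseteq Z^+$ with $|Q|\le\rho$ and every class, the first $s$ parts $C$ such that $Q\subseteq N_G(C)$ and $G[C,Q]$ lies in that class, or all of them if there are fewer.
\end{itemize}
We \emph{mark} the edges of protected paths that have an end in $Z^+$.
For each selected part $C$ and each $Q\subseteq N_G(C)$ with $|Q|\le\rho$, we also mark the edges that Lemma~\ref{lem:few} gives for $G[C,Q]$.

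A path meets at most $|Y|+1$ parts and has at most $2|Y|+2$ edges incident to $Z^+$ if its inner vertices avoid $Z$.
So the numbers of selected parts and of marked edges are polynomial.
Let $G_1$ be obtained from $G$ by deleting all unmarked edges between $Z^+$ and the parts.
All protected paths survive in $G_1$.

\emph{The deletion is safe.}
Clearly $\opt(G_1)\le\opt(G)$.
Suppose that $\opt(G_1)\le k$.
We restore the deleted edges one part at a time, beginning with the selected parts.
Let $G_a$ and $G_b$ be the graphs before and after the edges of a part $C$ are restored.
Given a solution $X$ for $G_a$ with $|X|\le k$, we find a solution for $G_b$ that is no larger.

Put $Q=N_G(C)\setminus X$.
Any two vertices of $Q\cap Z$ are joined by at least $\eta+2$ internally disjoint paths in $G_a-X$.
They therefore share a bag in any tree decomposition of $G_a-X$ of width at most $\eta$.
By the Helly property of subtrees, one bag contains all of $Q\cap Z$.
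Hence $|Q|\le(\eta+1)+(2\eta+2)=\rho$.

If $|X\cap C|\ge|Q|$, then $(X\setminus C)\cup Q$ is a solution for $G_b$, and we are done.
So assume that $|X\cap C|<\rho$.
With $K=G_a-(C\cup X)$, we have
\[
G_a-(X\setminus C)=G_a[C,Q]\oplus K,\qquad G_b-(X\setminus C)=G[C,Q]\oplus K.
\]
If $C$ is selected, then $G_a[C,Q]\equiv G[C,Q]$ by the marking.
We can thus replace $X\cap C$ with a subset of $C$ that is no larger and obtain a solution for $G_b$.

If $C$ is not selected, we claim that $X\setminus C$ is a solution for $G_b$.
Otherwise, let $W$ be a minimal subgraph of $G_b-(X\setminus C)$ that has a minor in $\cF$.
It is connected.
Its branch sets are trees, each leaf of which is incident to an edge leaving the branch set, so its maximum degree is at most $h$.
Since the parts are $\cF$-free, $W$ is not contained in a part.
Hence each part that $W$ meets is joined to $Z^+$ by an edge of $W$, and $W$ meets at most $h|Z^+|$ parts.

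As $C$ was not selected, there are $s$ selected parts $C'$ with $Q\subseteq N_G(C')$ and $G[C',Q]\equiv G[C,Q]$.
One of them avoids both $X$ and $W$, and its edges have already been restored.
Let $K'$ be the graph $W-C$ with the missing vertices of $Q$ added.
The graph $G[C,Q]\oplus K'$ contains $W$, so it is not $\cF$-free.
By equivalence, with $j=0$ and $S_0=\emptyset$, neither is $G[C',Q]\oplus K'$.
But this is a subgraph of $G_a-X$, a contradiction.

\emph{Replacement.}
Let $U$ be the set of vertices outside $Z$ that have a neighbor in $Z$ in $G_1$.
Each of them lies in $Y$ or is an end of a marked edge, so $|U|$ is polynomial.
Let $\widehat U$ be the closure of $U$ in $G_1-Z$.
Each component of $G_1-(Z\cup\widehat U)$ is $\cF$-free and has at most $2\eta+2$ neighbors, all in $\widehat U$.

Group these components by their neighborhoods.
There are polynomially many groups, and each group forms a boundaried graph with its neighborhood as boundary.
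Replace each of them by the representative of its class, and let $G'$ be the result.
The interiors are disjoint, so repeated use of Lemma~\ref{lem:replace} gives $\opt(G')=\opt(G_1)$.
The size of $G'$ is polynomial.

The construction has a constant number of stages.
Each stage loops over tuples of constant length, counts, and calls the logspace subroutines above.
It therefore runs in logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $d\ge1$ be an integer such that Lemma~\ref{lem:compress} returns graphs of size $O((|Z|+k)^d)$.
Apply Lemma~\ref{lem:roughF} with $r=12d$, followed by Lemma~\ref{lem:compress}.
In logarithmic space, this either answers NO or returns an equivalent instance of size $O(k^{7d}N^{1/4})$.
Lemma~\ref{lem:iterate} turns this algorithm into a logspace kernel of size $O(k^{14d})$.
\end{proof}

\end{document}
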